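\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Higher Pythagoras numbers grow at most linearly]
{Higher Pythagoras numbers of fields grow at most linearly in the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12D15, 11E25, 11E76, 11P05}

\begin{abstract}
In a field that contains the real algebraic numbers and has finite
Pythagoras number $p$, every sum of $n$th powers, $n$ even, is shown to
be a sum of at most $\frac92p^3n$ of them. For rational functions of one
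variable over any real closed field, and for trigonometric polynomials,
$n$ summands are shown to be enough.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $n=2s$ be a positive even integer and let $A$ be a commutative ring.
The \textit{$n$th Pythagoras number} $p_n(A)$ is the least $N$ such that
every sum of $n$th powers in $A$ is a sum of $N$ $n$th powers, or
$\infty$ if there is no such $N$. A theorem of E. Becker \cite{Bec82}
says that for a \textit{field} $K$ all the $p_n(K)$ are finite as soon as
$p_2(K)$ is. It leaves open how they depend on $n$.

\begin{equation}\label{question}
\parbox{4.2in}{\textit{Suppose $p_2(K)$ is finite. How fast can $p_n(K)$
grow? In particular, is it bounded by a constant multiple of $n$?}}
\end{equation}

Three examples with $n=4$ show what is involved.\vskip.1in

\noindent (i) $1+x^2$ is positive but is not a sum of fourth powers in
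$\R(x)$, since its pole at infinity has order $2$;\vskip.1in

\noindent (ii) its square is such a sum, because
$6(1+x^2)^2=4+4x^4+(1+x)^4+(1-x)^4$;\vskip.1in

\noindent (iii) $x^4+Mx^2+1$ is a sum of fourth powers in $\R(x)$ for
every $M>0$, but by a theorem of A. Prestel \cite{Pre84} the degrees of
the denominators must tend to infinity with $M$. A bound on the number
of summands therefore cannot come from working in one fixed space of
polynomials.\vskip.1in

Example (ii) is an instance of Hilbert's identities, which express
$(x_1^2+\cdots+x_p^2)^s$ as a sum of $n$th powers of linear forms.
Becker's proof rests on these. For fixed $p=p_2(K)$ the bound it gives
is polynomial in $n$, of a degree that increases with $p$. This is
built into the method, since any such identity has at least
$\binom{s+p-1}{p-1}$ terms \cite{Rez92}. Even for one variable over a
real closed field $R$ little is known beyond it. The detailed study of
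M. D. Choi, T. Y. Lam, Prestel and B. Reznick \cite{CLPR96} gives
$3\le p_4(R(x))\le6$.

For polynomial \textit{rings} the matter has been settled in the
opposite direction. Answering a problem of Choi, Z. D. Dai, Lam and
Reznick \cite{CDLR82}, T. Kowalczyk and J. Vill \cite{KV23} proved that
$p_n(\R[x_1,\ldots,x_d])=\infty$ for $d\geq2$. Kowalczyk \cite{Kow26}
has just done the same for $d=1$ and $n\geq 4$, in a paper that also
treats affine curves. A count of parameters alone shows that $n^d$
summands are needed in $d$ variables \cite{KV23}, and one might expect
the same of $\R(x_1,\ldots,x_d)$.

It will be shown that the second part of \eqref{question} has the answer
\textit{yes} for every field containing the field $\A$ of real algebraic
numbers, and so for every extension of a real closed field.

\begin{thm}\label{thm1}
Let $K$ be a field containing $\A$, and suppose $p=p_2(K)\le2^r$. Then
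for every even $n$
$$p_n(K)\le\frac{3^{r+1}-1}{2}\,p\,n .$$
In particular $p_n(K)\le\frac92p^3n$.
\end{thm}

By a theorem of A. Pfister \cite{Pfi95}, a field of transcendence degree
$d$ over a real closed field has $p_2\le2^d$. Thus the exponent $d$ in
the parameter count disappears when denominators are allowed.

\begin{cor}
If $K$ has transcendence degree $d$ over a real closed field, then
$p_n(K)\le\frac32\,6^d\,n$ for every even $n$.
\end{cor}

Theorem \ref{thm1} is derived from the case of one variable, where the
constant is $1$. The real closed field need not be archimedean.

\begin{thm}\label{thm2}
For every real closed field $R$ and every even $n$,
$$\sqrt{n+1}\le p_n(R(x))\le n .$$
\end{thm}

Over $\R$ the denominators can be taken to be powers of $1+x^2$.
Reznick \cite{Rez95} obtained denominators of this kind with a number of
summands that grows with the degree. Here the number does not grow, and
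on the circle the result is an extension of the Fej\'er--Riesz theorem,
which is the case $n=2$.

\begin{thm}\label{thm3}
A nonzero, nonnegative trigonometric polynomial whose real zeros all
have orders divisible by $n$ is a sum of $n$ $n$th powers of real
trigonometric polynomials. Hence $p_n(\R[\cos\theta,\sin\theta])\le n$.
\end{thm}

The only Hilbert identity used is the one in two variables. It writes
$\sigma^s$ as a sum of $n$ $n$th powers whenever $\sigma$ is a positive
definite binary form. Sections \ref{setup} and \ref{near} show that this
representation survives any relative perturbation of $\sigma^s$ smaller
than a fixed negative \textit{power} of the degree, wherever the roots
of $\sigma$ may lie. On the other hand, raising the degree brings a given
form \textit{exponentially} close to some $\sigma^s$. The upper bound in
Theorem \ref{thm2} and Theorem \ref{thm3} follow in Section
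\ref{proof23}. In Section \ref{proof1} the Hilbert identities in more
variables are replaced by one identity with three terms, together with
Pfister's multiplication of sums of $2^r$ squares.

The lower bound is proved in Section \ref{lower}. The exact order of
growth, between $\sqrt n$ and $n$, is not determined here. Section
\ref{final} returns to this.

\section{A setup for binary forms}\label{setup}

Denote by $V_N$ the space of real forms of degree $N$ in $x,y$, and by
$V_N^\C$ its complexification. A bar on a form conjugates its
coefficients. Fix $N\geq1$ and a positive definite $\sigma\in V_{2N}$.
Its roots come in nonreal conjugate pairs, so
\begin{equation}\label{factor}
\sigma=P\overline P ,
\end{equation}
where $P\in V_N^\C$ has all its roots $x/y$ in the open upper half
plane. All sizes will be measured against $P$.

\begin{defn}
For $k\geq1$ and $e\in V_{kN}^\C$ put
$$\|e\|=\max_{(x,y)\in\R^2\setminus\{0\}}\frac{|e(x,y)|}{|P(x,y)|^k}.$$
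The norm of a tuple of forms is the largest of the norms of its entries.
\end{defn}

A quotient of two forms of the same degree will be regarded as a
rational function of $z=(x-iy)/(x+iy)$. Real points correspond to
$|z|=1$. The roots of $P$ lie in $|z|<1$, and those of $\overline P$ lie
in $|z|>1$, where $z=\infty$ is allowed.

An estimate of the following kind is due to A. A. Gonchar and L. D.
Grigoryan \cite{GG76}. The proof given here, by the trace norm of a
Hankel matrix, is known from systems theory; compare \cite{GCP88}. What
matters is that the constant does not depend on the position of the
poles.

\begin{lem}\label{split}
Let $\varphi$ be a rational function with $|\varphi|\le m$ on $|z|=1$
and with at most $N$ poles in $|z|<1$, counted with multiplicity. Let
$\varphi_-$ be the sum of its principal parts at these poles. Then
$|\varphi_-|\le2Nm$ on $|z|=1$.
\end{lem}

\begin{proof}
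On the circle $\varphi_-=\sum_{j\geq1}c_jz^{-j}$, where $c_j$ is the
Fourier coefficient of $\varphi$ of index $-j$. Let
$H=(c_{j+k+1})_{j,k\geq0}$. For polynomials $a=\sum a_jz^j$ and
$b=\sum b_kz^k$,
$$\sum_{j,k}c_{j+k+1}a_jb_k=\frac1{2\pi}\int_0^{2\pi}
(z\varphi ab)(e^{i\theta})\,d\theta .$$
So $H$ has norm at most $m$ as an operator on $\ell^2$. The $c_j$
satisfy a linear recurrence of order at most $N$, given by the
denominator of $\varphi_-$, so $H$ has rank at most $N$. The singular
value decomposition therefore writes $H$ as a sum of at most $N$
matrices $(\lambda u_jv_k)_{j,k}$, with $0\le\lambda\le m$ and with unit
vectors $u,v$. By the Cauchy--Schwarz inequality, $\sum_j|H_{jj}|$ and
$\sum_j|H_{j,j+1}|$ are each at most $Nm$. The two sums add up to
$\sum_{j\geq1}|c_j|$.
\end{proof}

Put
$$\kappa=(2N+1)^{n-1}.$$

\begin{lem}\label{divide}
There is a linear map $e\mapsto(e_0,\ldots,e_{n-1})$ from $V^\C_{nN}$ to
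$(V_N^\C)^n$ such that
$$e=\sum_{a=0}^{n-1}P^a\,\overline P^{\,n-1-a}e_a
\qquad\text{and}\qquad\|e_a\|\le\kappa\|e\| .$$
\end{lem}

\begin{proof}
Let $k\geq2$ and $e\in V^\C_{kN}$. Apply Lemma \ref{split} to
$\varphi=e/(P\,\overline P^{\,k-1})$, with $m=\|e\|$. The divisor of
poles of $\varphi_-$ is at most the divisor of zeros of $P$, and that of
$\varphi-\varphi_-$ is at most the divisor of zeros of
$\overline P^{\,k-1}$. Hence $\varphi_-=e'/P$ and
$\varphi-\varphi_-=e''/\overline P^{\,k-1}$, where $e'\in V^\C_N$ and
$e''\in V^\C_{(k-1)N}$ depend linearly on $e$. Thus
$$e=\overline P^{\,k-1}e'+Pe'',\qquad\|e'\|\le2N\|e\|,\qquad
\|e''\|\le(2N+1)\|e\| .$$
Begin with $k=n$, repeat the step on $e''$, and stop after $n-1$ steps.
\end{proof}

\section{Forms close to an $s$th power}\label{near}

With $\omega=e^{\pi i/n}$ and $P$ as in \eqref{factor}, the forms
$$\ell_j=\omega^jP+\omega^{-j}\overline P,\qquad j=1,\ldots,n,$$
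are real and satisfy $\|\ell_j\|\le2$. The sum
$\sum_{j=1}^n\omega^{2jb}$ equals $n$ when $n$ divides $b$ and vanishes
otherwise. The binomial theorem then gives
\begin{equation}\label{polygon}
\sum_{j=1}^n\ell_j^n=n\binom ns\sigma^s
\end{equation}
and, for $0\le a\le n-1$,
\begin{equation}\label{inversion}
\sum_{j=1}^n\omega^{-j(2a-n+1)}\ell_j^{n-1}
=n\binom{n-1}aP^a\,\overline P^{\,n-1-a}.
\end{equation}
Identity \eqref{polygon} is the classical one attached to a regular
polygon \cite{Rez92}. A computation like \eqref{inversion} was used by
R. Fr\"oberg, G. Ottaviani and B. Shapiro \cite{FOS12} to show that a
\textit{general complex} binary form of degree $nN$ is a sum of $n$
$n$th powers. The next proposition is a real version in which the
neighborhood has a known size.

\begin{prop}\label{ball}
Let $\sigma\in V_{2N}$ be positive definite and let $F\in V_{nN}$. If
$$|F-\sigma^s|\le(8N)^{-2n}\sigma^s\quad\text{on }\R^2,$$
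then $F$ is a sum of $n$ $n$th powers of forms in $V_N$.
\end{prop}

\begin{proof}
For $e\in V_{nN}$ take $e_0,\ldots,e_{n-1}$ from Lemma \ref{divide} and
define $Se\in(V_N)^n$ by
$$(Se)_j=\operatorname{Re}\frac1n\sum_{a=0}^{n-1}
\binom{n-1}a^{-1}\omega^{-j(2a-n+1)}e_a .$$
The map $S$ is linear. Since $e$ and the $\ell_j$ are real,
\eqref{inversion} shows that
\begin{equation}\label{rightinverse}
\sum_j\ell_j^{n-1}(Se)_j=e,\qquad\|Se\|\le\kappa\|e\| .
\end{equation}

Put $c=n\binom ns$. For $\mathbf h=(h_1,\ldots,h_n)\in(V_N)^n$ use
\eqref{polygon} to write
\begin{equation}\label{expand}
\sum_j(\ell_j+h_j)^n=c\,\sigma^s+n\sum_j\ell_j^{n-1}h_j+Q(\mathbf h).
\end{equation}
When $\|\mathbf h\|\le1$,
$$\|Q(\mathbf h)\|\le n\sum_{k=2}^n\binom nk2^{n-k}\|\mathbf h\|^k
\le n3^n\|\mathbf h\|^2 .$$
Consider the continuous map
$$T(\mathbf h)=\frac1nS\bigl(c(F-\sigma^s)-Q(\mathbf h)\bigr)$$
on the ball $\|\mathbf h\|\le\rho$, where $\rho=(2\cdot3^n\kappa)^{-1}$.
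There
$$\|T(\mathbf h)\|\le2^n\kappa(8N)^{-2n}+3^n\kappa\rho^2 .$$
The second term equals $\rho/2$. The first is at most $\rho/2$, because
$$4\cdot6^n\kappa^2\le4\cdot6^n(3N)^{2n-2}\le(8N)^{2n}.$$
So $T$ maps the ball into itself, and by Brouwer's theorem it has a
fixed point $\mathbf h$. By \eqref{rightinverse} and \eqref{expand},
$\sum_j(\ell_j+h_j)^n=cF$ at this point. Divide each $\ell_j+h_j$ by
$c^{1/n}$.
\end{proof}

A bounded ratio between $F$ and $\sigma^s$ can now be traded for a
multiplier.

\begin{thm}\label{multiplier}
Given $n$ and integers $\delta\geq1$, $M\geq2$, there is an integer $k$
with the following property. Let $R$ be a real closed field. Let
$\sigma,F\in R[x,y]$ be forms of degrees $2\delta$ and $n\delta$, with
$\sigma$ positive definite and
$$M^{-1}\sigma^s\le F\le\sigma^s\quad\text{on }R^2 .$$
Then $\sigma^{nk}F$ is a sum of $n$ $n$th powers of forms in $R[x,y]$.
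\end{thm}

\begin{proof}
For fixed $n,\delta,M,k$ the assertion is a first order statement about
$R$. By the Tarski principle \cite{BCR98} it suffices to find a $k$ that
works for $R=\R$.

Let $D$ be even and let
$$q(t)=\sum_{j=0}^D\binom{1/s}j(t-1)^j$$
be the Taylor polynomial of $t^{1/s}$ at $1$. For $M^{-1}\le t\le1$ and
$j\geq1$, the $j$th term of the Taylor series lies between
$-(1-M^{-1})^j$ and $0$. On this interval, then,
$q(t)\geq t^{1/s}\geq M^{-1}$ and $q(t)-t^{1/s}\le M(1-M^{-1})^D$.
Consequently
\begin{equation}\label{taylor}
0\le1-\frac t{q(t)^s}\le s\Bigl(1-\frac{t^{1/s}}{q(t)}\Bigr)
\le sM^2(1-M^{-1})^D .
\end{equation}

Put $u=F/\sigma^s$ and $N=\delta(1+sD)$. Then
$$\tau=\sigma^{1+sD}q(u)$$
is a positive definite form of degree $2N$, and
$\sigma^{s^2D}F/\tau^s=u/q(u)^s$. The right side of \eqref{taylor}
decreases exponentially in $D$, while $N$ increases linearly. So for
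some even $D$, depending only on $n,\delta,M$, it is at most
$(8N)^{-2n}$. Proposition \ref{ball} now applies to $\tau$ and
$\sigma^{s^2D}F$. Take $k=sD/2$.
\end{proof}

\begin{cor}\label{definite}
Let $R$ be $\R$ or $\A$, and let $F\in R[x,y]$ be a positive definite
form of degree divisible by $n$. Then for some $k$ the form
$(x^2+y^2)^{nk}F$ is a sum of $n$ $n$th powers of forms in $R[x,y]$.
\end{cor}

\begin{proof}
A positive constant is an $n$th power. If $\deg F=n\delta>0$, then $F$
lies between two positive rational multiples of $(x^2+y^2)^{s\delta}$.
Apply Theorem \ref{multiplier} with $\sigma$ a suitable positive
multiple of $(x^2+y^2)^\delta$.
\end{proof}

\section{Proofs of the upper bounds in one variable}\label{proof23}

In any ordered field,
\begin{equation}\label{means}
m^{-s}\Bigl(\sum_{i=1}^mg_i^2\Bigr)^s\le\sum_{i=1}^mg_i^n
\le\Bigl(\sum_{i=1}^mg_i^2\Bigr)^s .
\end{equation}

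\begin{proof}[Proof of the upper bound in Theorem \ref{thm2}]
Let $f=\sum_{i=1}^mg_i^n\neq0$ in $R(x)$. Write $g_i=\phi\,G_i(x,1)$,
where $\phi\in R(x)$ and the $G_i$ are binary forms of one degree
$\delta$ with no common factor. If $\delta=0$, then $f$ is an $n$th
power. Otherwise put $F=\sum G_i^n$ and $\sigma=\sum G_i^2$. The form
$\sigma$ is positive definite, and by \eqref{means} the hypothesis of
Theorem \ref{multiplier} holds with $M=2m^s$. So
$\sigma^{nk}F=\sum_{j=1}^nH_j^n$ with forms $H_j$, and
$$f=\sum_{j=1}^n\Bigl(\frac{\phi\,H_j(x,1)}{\sigma(x,1)^k}\Bigr)^n .
\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Put $x=\cos(\theta/2)$ and $y=\sin(\theta/2)$. The real trigonometric
polynomials in $\theta$ are the restrictions to $x^2+y^2=1$ of the real
forms of even degree. The hypothesis says that the given one is the
restriction of $Z^nF$, where $Z$ is a product of real linear forms and
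$F$ is positive definite. After multiplying $F$ by a power of $x^2+y^2$
we may assume that $\deg F=n\delta$ with $\delta\equiv\deg Z\pmod2$.
Corollary \ref{definite} gives $(x^2+y^2)^{nk}F=\sum_{j=1}^nG_j^n$ with
$G_j\in V_{\delta+2k}$. Each $ZG_j$ has even degree, and
$Z^nF=\sum_j(ZG_j)^n$ on the circle.

Every nonzero sum of $n$th powers satisfies the hypothesis, since the
lowest order terms at a real point cannot cancel. This gives the last
statement.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{proof1}

If $\sqrt{-1}\in K$, then $K$ contains all algebraic numbers. With
$\zeta$ a primitive $n$th root of unity, the identity
$n^2f=\sum_{j=1}^n\zeta^{-j}(1+\zeta^jf)^n$ shows that $p_n(K)\le n$.

Assume for the rest of this section that $\sqrt{-1}\notin K$. Then
$1+\tau^2\neq0$ for all $\tau\in K$. Substituting $(\tau,1)$ for $(x,y)$
in Corollary \ref{definite} gives
\begin{equation}\label{base}
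\parbox{4.2in}{\textit{If $G\in\A[t]$ is positive on all of $\R$ and has
degree divisible by $n$, then for every $\tau\in K$ the element
$G(\tau)$ is a sum of $n$ $n$th powers in $K$.}}
\end{equation}

When $\tau$ is a sum of squares, positivity on a half line ought to be
enough.

\begin{defn}
$\mathcal P$ is the set of $F\in\A[t]$ of degree $n$ such that $F(t)>0$
for all real $t\geq0$.
\end{defn}

The members of $\mathcal P$ may be negative on the other half line. For
rational $\beta>0$ consider the particular member
$$\Phi_\beta(t)=1+\beta t+t^n .$$
The strategy is to charge all the negative values of a given
$F\in\mathcal P$ to one multiple of $\Phi_\beta$, leaving a remainder to
which \eqref{base} applies. The advantage of $\Phi_\beta$ is that it has
an addition formula.

\begin{lem}\label{compare}
Let $F\in\mathcal P$. There are a rational $\beta>0$, an integer
$k\geq0$ and $H,G\in\A[t]$ such that
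\begin{equation}\label{comparison}
(1+t^2)^{nk}F=H^n\Phi_\beta+G ,
\end{equation}
where $G$ is positive on $\R$ and has degree $n(2k+1)$.
\end{lem}

\begin{proof}
The set where $F\le0$ is a compact subset of $(-\infty,0)$, possibly
empty. Choose $\beta$ so large that $\Phi_\beta<0$ on this set. The
functions
$$\widehat F=\frac F{(1+t^2)^s},\qquad
\widehat\Phi=\frac{\Phi_\beta}{(1+t^2)^s}$$
are continuous on the circle $\R\cup\{\infty\}$, and
$\widehat F(\infty)>0$. At every point of the circle either
$\widehat F>0$ or $\widehat\Phi<0$. So near every point there is a
constant $w\geq0$ with $w\widehat\Phi<\widehat F$. A partition of unity
gives a continuous function $w\geq0$ for which this inequality holds on
the whole circle.

The functions $h=H/(1+t^2)^k$, with $H\in\mathbb Q[t]$ and
$\deg H\le2k$, are uniformly dense in the continuous functions on the
circle, by the Weierstrass theorem. If $h$ is close enough to $w^{1/n}$,
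then $\widehat F-h^n\widehat\Phi>0$ everywhere, including at $\infty$.
Put $G=(1+t^2)^{nk+s}(\widehat F-h^n\widehat\Phi)$.
\end{proof}

The addition formula is
\begin{equation}\label{addition}
\Phi_\beta(\tau_1+\tau_2)=A(\tau_1)+A(\tau_2)
+\tau_2^n\,B(\tau_1/\tau_2),
\end{equation}
where
$$A(t)=\frac{1+t^n}2+\beta t,\qquad B(t)=(1+t)^n-\frac{1+t^n}2 .$$
It is verified by expanding the right side. Both $A$ and $B$ belong to
$\mathcal P$. It will be combined with Pfister's theorem \cite{Pfi95}
that \textit{the nonzero sums of $2^r$ squares in a field form a
multiplicative group}. Put
$$c_r=\frac{3^{r+1}-1}2,\qquad\text{so that}\qquad c_0=1,\quad
c_{r+1}=3c_r+1 .$$

\begin{prop}\label{doubling}
If $\tau\in K$ is a sum of $2^r$ squares and $F\in\mathcal P$, then
$F(\tau)$ is a sum of $c_rn$ $n$th powers in $K$.
\end{prop}

\begin{proof}
For $r=0$ apply \eqref{base} to the polynomial $F(t^2)$, which is
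positive on $\R$ and has degree $2n$.

Suppose the proposition is true for $r$, and let $\tau=\tau_1+\tau_2$
with $\tau_1$ and $\tau_2$ sums of $2^r$ squares. If $\tau_2=0$ there is
nothing to prove. Otherwise $\tau_1/\tau_2$ is also a sum of $2^r$
squares. Take $\beta,k,H,G$ from Lemma \ref{compare}. The induction
hypothesis applies to each of the three terms on the right of
\eqref{addition}, so $\Phi_\beta(\tau)$ is a sum of $3c_rn$ $n$th
powers. By \eqref{base}, $G(\tau)$ is a sum of $n$ of them. Substitute
$\tau$ in \eqref{comparison} and divide by the nonzero $n$th power
$(1+\tau^2)^{nk}$.
\end{proof}

It remains to express an arbitrary sum of $n$th powers through values of
members of $\mathcal P$. The reduction to elements that are bounded and
bounded away from zero is Becker's \cite{Bec82}.

Let $0<a<b$ be rational, let $u\in K$ with $u\neq b$, and suppose that
$\tau=(u-a)/(b-u)$ is a sum of squares. Then $1+\tau\neq0$ and
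\begin{equation}\label{unit}
u=\frac{a+b\tau}{1+\tau}=\frac{F(\tau)}{(1+\tau)^n},\qquad
F(t)=(a+bt)(1+t)^{n-1}\in\mathcal P .
\end{equation}
Since $\tau$ is a sum of $p\le2^r$ squares, Proposition \ref{doubling}
shows that $u$ is a sum of $c_rn$ $n$th powers.

If $-1$ is a sum of squares in $K$, then so is every element. With $a=1$
and $b=2$, \eqref{unit} applies to every $u\neq2$, and $2$ is an $n$th
power in $\A$. So $p_n(K)\le c_rn$.

Otherwise $K$ can be ordered. Let $f=\sum_{i=1}^mg_i^n\neq0$. Write
$\sum_{i=1}^mg_i^2=\sum_{i=1}^pv_i^2$ with $v_i\in K$, and put
$$u=\frac f{v_1^n+\cdots+v_p^n}.$$
Applying \eqref{means} to the numerator and to the denominator gives
$m^{-s}\le u\le p^s$ in every ordering of $K$. With $a=\frac12m^{-s}$
and $b=2p^s$, the element $\tau$ is therefore positive in every
ordering. By the Artin--Schreier theorem \cite{BCR98} it is a sum of
squares. So $u$ is a sum of $c_rn$ $n$th powers, and
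$f=\sum_{i=1}^pv_i^nu$ is a sum of $p\,c_rn$ of them. This is the first
bound of Theorem \ref{thm1}.

For the second, take the least $r$ with $p\le2^r$. Then $2^r<2p$, so
that $3^r\le3p^{\log_23}\le3p^2$ and $c_r\le\frac92p^2$. \qed

\section{A lower bound}\label{lower}

The following proposition, with $d=1$, completes the proof of Theorem
\ref{thm2}. The method is the Wronskian argument that D. J. Newman and
M. Slater \cite{NS79} and W. K. Hayman \cite{Hay85} used for Waring's
problem over $\C$.

\begin{prop}
Let $R$ be real closed and $d\geq1$. The element $(1+x_1^2)^s$ is a sum
of $n$th powers in $R(x_1,\ldots,x_d)$, but not of fewer than
$\sqrt{n+1}$.
\end{prop}

\begin{proof}
It is such a sum by \eqref{polygon} with $P=x_1-i$. Constants that make
no denominator vanish identically can be substituted for
$x_2,\ldots,x_d$, so we may take $d=1$.

Let $(1+x^2)^s=\sum_{j=1}^Ng_j^n$ with $N$ minimal. The $g_j^n$ are
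linearly independent over $R$. For a relation $\sum\lambda_jg_j^n=0$ can
be scaled so that $\max\lambda_j=1$, and then $\sum(1-\lambda_j)g_j^n$
is a shorter representation.

Write $g_j=\phi G_j$, with $\phi\in R(x)$ and polynomials $G_j$ having
no common factor. Let $d_j=\deg G_j$ and $\delta=\max d_j$. The
polynomial $F=\sum G_j^n=(1+x^2)^s\phi^{-n}$ has degree $n\delta$. Its
orders at $\pm i$ are congruent to $s$ modulo $n$, and its other orders
are divisible by $n$. So $\delta\geq1$, $N\geq2$, and $F$ has at most
$\delta+1$ distinct zeros in $R(i)$.

The Wronskian $W$ of $G_1^n,\ldots,G_N^n$ is nonzero and has degree at
most $n\sum d_j-N(N-1)/2$. At any $\alpha\in R(i)$ some $G_k$ is
nonzero, and replacing $G_k^n$ by $F$ leaves $W$ unchanged. Hence
$$\ord_\alpha W\geq\sum_{j=1}^N\max(0,\,n\ord_\alpha G_j-N+1)
+\max(0,\,\ord_\alpha F-N+1).$$
Summing over $\alpha$ gives
$$\deg W\geq(n-N+1)\sum_jd_j+n\delta-(N-1)(\delta+1).$$
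Comparison of the two estimates for $\deg W$ yields
$$n\delta\le(N-1)\Bigl(\sum_jd_j+\delta+1-\frac N2\Bigr)
\le(N^2-1)\delta .\qedhere$$
\end{proof}

\section{Final remark on the order of growth}\label{final}

For each fixed $d\geq1$ it has been shown that
$$\sqrt{n+1}\le p_n(\R(x_1,\ldots,x_d))\le\tfrac32\,6^d\,n .$$
Which side is nearer the truth is left open. The number $n$ in
Proposition \ref{ball} cannot be lowered when $N\geq n-1$, because sums
of $n-1$ powers depend on $(n-1)(N+1)$ parameters, fewer than
$\dim V_{nN}=nN+1$. But this count fixes the denominator, and it says
nothing about $p_n(\R(x))$.

No attempt has been made to optimize the power of $p$ in Theorem
\ref{thm1}. The hypothesis $\A\subset K$ enters through \eqref{base},
since the fixed point in Proposition \ref{ball} need not have rational
coordinates. Without it, question \eqref{question} includes Waring's
problem for $\mathbb Q$, to which these methods do not apply.

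\begin{thebibliography}{CDLR82}

\bibitem[Bec82]{Bec82}
E. Becker, \emph{The real holomorphy ring and sums of $2n$-th powers},
G\'eom\'etrie alg\'ebrique r\'eelle et formes quadratiques (Rennes,
1981), Lecture Notes in Math., vol. 959, Springer, 1982, 139--181.

\bibitem[BCR98]{BCR98}
J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry},
Springer, 1998.

\bibitem[CDLR82]{CDLR82}
M. D. Choi, Z. D. Dai, T. Y. Lam and B. Reznick, \emph{The Pythagoras
number of some affine algebras and local algebras}, J. Reine Angew.
Math. \textbf{336} (1982), 45--82.

\bibitem[CLPR96]{CLPR96}
M. D. Choi, T. Y. Lam, A. Prestel and B. Reznick, \emph{Sums of $2m$th
powers of rational functions in one variable over real closed fields},
Math. Z. \textbf{221} (1996), 93--112.

\bibitem[FOS12]{FOS12}
R. Fr\"oberg, G. Ottaviani and B. Shapiro, \emph{On the Waring problem
for polynomial rings}, Proc. Natl. Acad. Sci. USA \textbf{109} (2012),
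5600--5602.

\bibitem[GCP88]{GCP88}
K. Glover, R. F. Curtain and J. R. Partington, \emph{Realisation and
approximation of linear infinite-dimensional systems with error bounds},
SIAM J. Control Optim. \textbf{26} (1988), 863--898.

\bibitem[GG76]{GG76}
A. A. Gonchar and L. D. Grigoryan, \emph{Estimates of the norm of the
holomorphic component of a meromorphic function}, Mat. Sb. \textbf{99}
(1976), 634--638.

\bibitem[Hay85]{Hay85}
W. K. Hayman, \emph{Warings Problem f\"ur analytische Funktionen},
Bayer. Akad. Wiss. Math.-Natur. Kl. Sitzungsber. 1984 (1985), 1--13.

\bibitem[Kow26]{Kow26}
T. Kowalczyk, \emph{Higher Pythagoras numbers of univariate polynomial
rings and real affine curves}, arXiv:2612.03776.

\bibitem[KV23]{KV23}
T. Kowalczyk and J. Vill, \emph{On higher Pythagoras numbers of real
polynomial rings}, arXiv:2311.07356.

\bibitem[NS79]{NS79}
D. J. Newman and M. Slater, \emph{Waring's problem for the ring of
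polynomials}, J. Number Theory \textbf{11} (1979), 477--487.

\bibitem[Pfi95]{Pfi95}
A. Pfister, \emph{Quadratic forms with applications to algebraic
geometry and topology}, London Math. Soc. Lecture Note Ser., vol. 217,
Cambridge University Press, 1995.

\bibitem[Pre84]{Pre84}
A. Prestel, \emph{Model theory of fields: an application to positive
semidefinite polynomials}, M\'em. Soc. Math. France (N.S.) \textbf{16}
(1984), 53--65.

\bibitem[Rez92]{Rez92}
B. Reznick, \emph{Sums of even powers of real linear forms}, Mem. Amer.
Math. Soc. \textbf{96} (1992), no. 463.

\bibitem[Rez95]{Rez95}
B. Reznick, \emph{Uniform denominators in Hilbert's seventeenth
problem}, Math. Z. \textbf{220} (1995), 75--97.

\end{thebibliography}

\end{document}
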